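# A short construction of four-variable $p$-adic triple product $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hsieh and Yamana on the four-variable $p$-adic $L$-function of three Hida families, with the exact interpolation formula at every balanced critical point. One symmetric formula evaluates Garrett's zeta integral both at $p$ and at the primes of the tame level. At the real place, a single formula gives the section for all weights, and its zeta integral is a beta integral. For odd $p$ we recover the theorem as stated. For $p=2$ we recover the interpolation formula, show that the published integrality assertion is false, and prove it with an extra factor $4$.

## 1. Introduction

This paper simplifies the proof of [HY, Theorem A], which interpolates the balanced critical values of the triple product $L$-functions of three Hida families. We first recall the objects in its statement.

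### 1.1. Hida families and their triple product

Let $p$ be any prime. Put $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. Let $\boldsymbol\omega$ be the Teichmüller character modulo $\mathbf p$, and identify $\Gamma=1+\mathbf p\mathbf Z_p$ with $\mathrm{Gal}(\mathbf Q_\infty/\mathbf Q)$ by the cyclotomic character $\varepsilon_{\rm cyc}$. Let $\mathcal O$ be a valuation ring finite flat over $\mathbf Z_p$, and let $\mathbf I$ be a normal domain finite flat over $\Lambda=\mathcal O[[\Gamma]]$. A point $Q$ of $\mathbf I$ is *arithmetic* if its restriction to $\Gamma$ is $z\mapsto z^{k_Q}\epsilon_Q(z)$, with $k_Q\ge2$ and $\epsilon_Q$ of finite order.

Let $\mathbf f_1,\mathbf f_2,\mathbf f_3$ be primitive cuspidal Hida families over $\mathbf I$, with tame conductors $N_i$ and (even) characters $\chi_i$. As in [HY], we assume

$$N_i\text{ is square-free and }\chi_i\text{ is a power of }\boldsymbol\omega\qquad(i=1,2,3).\tag{sf}$$

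Put $N=\mathrm{lcm}(N_1,N_2,N_3)$, $\mathbf I_3=\mathbf I\widehat\otimes_{\mathcal O}\mathbf I\widehat\otimes_{\mathcal O}\mathbf I$ and $\mathbf I_4=\mathbf I_3[[\Gamma]]$. Let $\mathfrak X^{\rm bal}$ be the set of quadruples $x=(Q_1,Q_2,Q_3,P)$ of arithmetic points whose weights $k_1,k_2,k_3,k_P$ satisfy

$$\max_i k_i\le k_P\le |k|-2-\max_i k_i,\qquad |k|=k_1+k_2+k_3 .$$

The specialization $f_i$ of $\mathbf f_i$ at $Q_i$ is an ordinary $p$-stabilized newform with nebentypus $\chi_{f_i}=\chi_i\boldsymbol\omega^{-k_i}\epsilon_{Q_i}$. Let $V_{f_i}$ be its Galois representation, normalized by geometric Frobenius. Fix an integer $a$ and put

$$V_x=V_{f_1}\otimes V_{f_2}\otimes V_{f_3}\otimes\varepsilon_{\rm cyc}^{k_P}\epsilon_P\boldsymbol\omega^{a-k_P},\qquad 
\Gamma_{V_x}(0)=\Gamma_{\mathbf C}(k_P)\prod_{i=1}^3\Gamma_{\mathbf C}(k_P+1-k_i),$$

where $\Gamma_{\mathbf C}(s)=2(2\pi)^{-s}\Gamma(s)$. The function $L(V_x,s)$ is holomorphic at $s=0$ by [Ike, Theorem 2.7].

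### 1.2. The modified Euler factor and the periods

The restriction of $V_{f_i}$ to $G_{\mathbf Q_p}$ contains an unramified line. Let $V_x^+=\mathrm{Fil}^+V_x$ be the four-dimensional space spanned by the pure tensors having at least two factors in these lines. Put

$$\mathcal E_p(V_x^+)=\frac{L_p(V_x^+,s)}{\varepsilon(s,\mathrm{WD}_p(V_x^+))\,L_p((V_x^+)^\vee,1-s)\,L_p(V_x,s)}\bigg|_{s=0}.$$

Let $f$ be one of the $f_i$, of weight $k$ and $U_p$-eigenvalue $a_p$. Let $f^\circ$ be the associated newform and $p^c$ the $p$-part of its conductor. Put

$$\mathcal E_p(f,\mathrm{Ad})=\begin{cases}(1-a_p^{-2}p^{k-1})(1-a_p^{-2}p^{k-2})&c=0,\\ -1&c=1,\ \chi_f=1,\\ (a_p^{-2}p^{k-2})^c\,\mathfrak g(\chi_f)\chi_f(-1)&\chi_f\ne1,\end{cases}$$

$$\Omega_f^\dagger=(-2\sqrt{-1})^{k+1}\,\|f^\circ\|^2\,\mathcal E_p(f,\mathrm{Ad}).$$

Here $\|f^\circ\|^2=\int_{\Gamma_0(M)\backslash\mathfrak H}|f^\circ|^2y^{k-2}dx\,dy$, where $M$ is the conductor.

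The statement in [HY] leaves the additive character implicit. We form both the Gauss sum $\mathfrak g$ and the $\varepsilon$-factor with the character $\psi_p(p^{-n})=e^{2\pi\sqrt{-1}/p^n}$. Using $\psi_p^{-1}$ in both places does not change the formula below.

### 1.3. The main result

**Theorem A.** *Assume* (sf). *There is an element $\mathcal L\in\mathbf I_4\otimes_{\mathbf I_3}(\mathrm{Frac}\,\mathbf I\otimes\mathrm{Frac}\,\mathbf I\otimes\mathrm{Frac}\,\mathbf I)$ with the following properties.*

1. *For every $x\in\mathfrak X^{\rm bal}$,*
$$\mathcal L(x)=\frac{\Gamma_{V_x}(0)L(V_x,0)}{\Omega^\dagger_{f_1}\Omega^\dagger_{f_2}\Omega^\dagger_{f_3}}\,(\sqrt{-1})^{|k|-3}\,\mathcal E_p(V_x^+).\tag{1.1}$$
2. *If each $H_i$ lies in the congruence ideal of $\mathbf f_i$, then $4H_1H_2H_3\,\mathcal L\in\mathbf I_4$.*

For odd $p$ the factor $4$ is a unit, so this is exactly [HY, Theorem A]. For $p=2$, property (2) is asserted in [HY] without that factor. We do not prove that assertion, because it is false.

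**Proposition B.** *Let $p=2$ and $a=0$, and let each $\mathbf f_i$ be the family through the newform of weight $2$ and level $14$. The congruence ideals are the unit ideal, but the right side of* (1.1) *takes the value $-1/42$.*

We do not know whether $4$ can be replaced by $2$. The application to trivial zeros in [HY] is not discussed here.

Böcherer and Panchishkin [BP] first used the integral of Garrett and Piatetski-Shapiro–Rallis [Gar, PSR] for cyclotomic interpolation, and [Pan] outlines a version for families. The only proof of the complete formula (1.1) known to us is that of [HY]. Its local method is also used in [Che].

### 1.4. The method

We keep the general plan of [HY], which is to apply Hida's functional to the pull-back of a Siegel Eisenstein series. We also keep their sections at the finite places and their $\Lambda$-adic Fourier coefficients. None of their results is used. The proof changes in three places.

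* **Finite places.** Homogeneity reduces the zeta integral of a big cell section to the case of generic support, where a change of variables evaluates it (Proposition 2.1). The formulas at $p$ and at $\ell\mid N$ are both corollaries.
* **The real place.** The proof in [HY] uses four parity types, weight-lowering operators, explicit expansions of confluent hypergeometric functions, and Orloff's summation formula. We replace these by one monomial section, a five-term identity (Lemma 3.1) and a beta integral (Proposition 3.3).
* **Interpolation.** Hida's functional is a finite combination of Fourier coefficients (Proposition 4.3). So we never have to patch the pull-backs into a $\Lambda$-adic modular form.

Several ingredients have precedents. The polynomials of Lemma 3.1 belong to the theory of Ibukiyama and Zagier [IZ], whose differential operators were applied to triple products in [BP, IKPY]. Their action on $\det(CZ+D)^{-k}$ is studied in [Ibu]. We prove directly the little that we need. The conjugation by a power of $\det Y$ in §3.2 appears in [BSP, (1.15)].

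The limit vector of §2.2 is a form of Casselman's pairing of Jacquet modules, and the homogeneity argument follows Weil's treatment of Tate's thesis. Related big cell computations occur in [Liu]. Lemma 4.1 is a formula of Hida (cf. [Hs, Lemma 3.6]). The observation that the ordinary projector sees only matrices with zero diagonal is used in [HY, §6.3].

The local integrals are computed in §§2–3, and Hida's functional is treated in §4. Theorem A is proved in §5 and Proposition B in §6.

### Notation

Write $\mathbf i=\sqrt{-1}$ and $\mathbf e(x)=e^{2\pi\mathbf ix}$. Let $\psi$ be the character of $\mathbf A/\mathbf Q$ with $\psi_\infty(x)=\mathbf e(-x)$. Its $p$-component is the $\psi_p$ above. Right translation is denoted by $\rho$, and characteristic functions by $\mathbb I$.

When $i,j,k$ occur together as indices, $\{i,j,k\}=\{1,2,3\}$. For a symmetric $3\times3$ matrix $B=(b_{ij})$ we put $b_i=2b_{jk}$. In $\mathrm{GL}_2$ and in $\mathrm{GSp}_6$ we put

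$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathbf n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad \mathbf n^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$

Let $H\subset\mathrm{GL}_2^3$ be the group of triples with equal determinants, identified with the subgroup of $\mathrm{GSp}_6$ whose four blocks are diagonal. Let $Z_H$ be the group of scalar matrices, and let $U^0=\{(\mathbf n(x_i))_i: x_1+x_2+x_3=0\}$.

### Measures

We use Lebesgue measure on $\mathbf R$, give $\mathbf Z_\ell$ volume one, and put $d^\times y=dy/|y|$. Symmetric matrices carry $\prod_{i\le j}dz_{ij}$, and $U^0$ carries $dx_2dx_3$.

On $Z_H\backslash H$ over $\mathbf Q_\ell$, the image of $H(\mathbf Z_\ell)$ has volume one. Over $\mathbf R$, the identity component $\mathrm{SL}_2(\mathbf R)^3/\{\pm1\}$ carries $\prod y_i^{-2}dx_idy_i$ times the probability measure on $\mathrm{SO}(2)^3/\{\pm1\}$.

## 2. The local zeta integral: the non-archimedean case

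### 2.1. Garrett's integral

Let $v$ be any place. Let $\pi_i$ be irreducible generic representations of $\mathrm{GL}_2(\mathbf Q_v)$ with central characters $\omega_i$, and let $\chi$ be a character of $\mathbf Q_v^\times$. Put

$$\chi_s=\chi|\cdot|^{s+1},\qquad\theta=\omega_1\omega_2\omega_3\chi_s^2 .$$

Let $I(s)$ be the space of smooth $K$-finite functions on $\mathrm{GSp}_6(\mathbf Q_v)$ such that

$$\phi\left(\begin{pmatrix}\lambda\,{}^tD^{-1}&*\\0&D\end{pmatrix}g\right)=\theta(\lambda^2/\det D)\,\chi_s(\lambda)^{-1}\phi(g).$$

Fix $\eta\in\mathrm{Sp}_6(\mathbf Z)$ with lower blocks

$$C_\eta=\begin{pmatrix}1&1&1\\0&0&0\\0&0&0\end{pmatrix},\qquad D_\eta=\begin{pmatrix}0&0&0\\-1&1&0\\-1&0&1\end{pmatrix}.$$

For $z=\mathrm{diag}(z_1,z_2,z_3)$ we have

$$\det(C_\eta z+D_\eta)=\mathrm{tr}\,z,\qquad\text{and every entry of }(C_\eta z+D_\eta)^{-1}C_\eta\text{ is }1/\mathrm{tr}\,z.\tag{2.1}$$

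For $W_i$ in the $\psi_v$-Whittaker model of $\pi_i^\vee$, put

$$Z(W_1,W_2,W_3,\phi)=\int_{Z_HU^0\backslash H}\phi(\eta h)\prod_iW_i(h_i)\,dh.$$

By [PSR] this converges absolutely for $\mathrm{Re}\,s\gg0$, which we assume throughout this section. For unramified data with value $1$ at the identity, [PSR, Theorem 3.1] gives

$$Z=\frac{L(s+\frac12,\pi_1\times\pi_2\times\pi_3\otimes\chi)}{L(0,\theta)L(-2,\theta^2)}.\tag{2.2}$$

### 2.2. A symmetric formula

Let $v=\ell$ be finite. For a character $\xi$, put $\gamma(\xi)=\varepsilon(0,\xi,\psi_\ell)L(1,\xi^{-1})/L(0,\xi)$. With $\hat\varphi(y)=\int\varphi(x)\psi_\ell(xy)dx$, Tate's functional equation reads

$$\gamma(\xi)\int\varphi(x)\xi(x)\,d^\times x=\int\hat\varphi(y)\xi(y)^{-1}dy.\tag{2.3}$$

In particular, $\int_{|t|\le R}\psi_\ell(-t)\xi(t)d^\times t=\gamma(\xi)^{-1}$ if $|\xi(\ell)|<1$ and $R$ is large.

A *refinement* of $\pi$ is a pair of characters $(\mu,\nu)$ such that $\pi$ is a subrepresentation of the normalized principal series $I(\mu,\nu)$. If $\pi$ is special, then $\mu/\nu=|\cdot|$. The Kirillov model of $\pi^\vee$ contains $\nu^{-1}|\cdot|^{1/2}\mathbb I_{\mathbf Z_\ell}$. Hence for each integer $m$ there is a unique Whittaker function $W^{[m]}$ of $\pi^\vee$ with

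$$W^{[m]}(\mathrm{diag}(a,d)J^{-1})=\nu(a)^{-1}\mu(d)^{-1}|a/d|^{1/2}\,\mathbb I(|a/d|\le\ell^m).\tag{2.4}$$

For $m'\ge m$, the average of $W^{[m']}$ over $\mathbf n^-(\ell^m\mathbf Z_\ell)$ is $W^{[m]}$. A linear form invariant under this group therefore takes the same value on all these $W^{[m']}$. We call it the value on $W^{[\infty]}$.

Formula (2.4) also gives

$$\rho(\mathrm{diag}(a,d))W^{[m]}=\mu(a)^{-1}\nu(d)^{-1}|d/a|^{1/2}\,W^{[m+\mathrm{ord}_\ell(d/a)]}.\tag{2.5}$$

Thus $W^{[m]}$ is a multiple of $\rho(\mathrm{diag}(1,\ell^m))W^{[0]}$, and any given compact subgroup of $\mathbf n(\mathbf Q_\ell)$ fixes it once $m$ is large. So $W^{[\infty]}$ is fixed by $\mathbf n(\mathbf Q_\ell)$, and the torus acts on it by the character in (2.5).

For a Schwartz function $\Phi$ on $\mathrm{Sym}_3(\mathbf Q_\ell)$, let $\phi_\Phi\in I(s)$ be the section supported on the big cell with $\phi_\Phi(J\mathbf n(z))=\Phi(z)$. Given refinements $(\mu_i,\nu_i)$ of the $\pi_i$, put

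$$\xi_0=\chi\mu_1\mu_2\mu_3|\cdot|^{s+1/2},\qquad\xi_i=\chi\nu_i\mu_j\mu_k|\cdot|^{s+1/2}.$$

These satisfy $\xi_1\xi_2\xi_3=\theta\xi_0|\cdot|^{-1}$.

**Proposition 2.1.** *For every $\Phi$,*

$$Z(W_1^{[\infty]},W_2^{[\infty]},W_3^{[\infty]},\phi_\Phi)=\frac{1}{(1-\ell^{-2})^{3}\gamma(\xi_0)}\int_{\mathrm{Sym}_3(\mathbf Q_\ell)}\Phi(z)\prod_{i=1}^3\frac{\xi_i(z_{jk})}{|z_{jk}|}\,dz.$$

*Proof.* The diagonal torus of $Z_H\backslash H$ is parametrized by

$$\tau=(\mathrm{diag}(a_i,d_i))_i,\qquad d_i=a_ja_k,\qquad a_i\in\mathbf Q_\ell^\times .$$

Put $\lambda=a_1a_2a_3$, $a=\mathrm{diag}(a_i)$ and $d=\mathrm{diag}(d_i)$.

Both sides are unchanged when $\Phi$ is translated by a diagonal matrix. Hence they are linear forms in

$$\Phi^\flat(z_{23},z_{13},z_{12})=\int\Phi(z)\,dz_{11}dz_{22}dz_{33}.$$

The element $\tau$ sends $\Phi(z)$ to $(\theta\chi_s^{-1})(\lambda)\Phi(a^{-1}zd)$. By (2.5) and the $H$-invariance of $Z$, replacing $\Phi^\flat$ by $\Phi^\flat(a_1\cdot,a_2\cdot,a_3\cdot)$ therefore multiplies the left side by $\prod\xi_i(a_i)^{-1}$. The right side is multiplied by the same factor.

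Let $R_i$ be dilation of the $i$-th variable by $\ell$. The operator $\prod(1-R_i)$ multiplies both sides by $\prod(1-\xi_i(\ell)^{-1})\neq0$, and it produces a function with compact support in $(\mathbf Q_\ell^\times)^3$. So we may assume that $z_{12}z_{13}z_{23}\ne0$ on the support of $\Phi$.

Write $h=\mathbf n(x)\tau J^{-1}\mathbf n(u)$ with $x$ and $u$ diagonal, and put $t=-\mathrm{tr}\,x$. The measure on $Z_HU^0\backslash H$ becomes $(1-\ell^{-2})^{-3}|\lambda|\,dt\,du\prod d^\times a_i$. By (2.1), the lower half of $\eta h$ is $-(C_\eta x+D_\eta)d\cdot(1,z)$, where

$$z=u+\left(\frac{a_ia_j}{t\lambda}\right)_{1\le i,j\le3}.$$

Hence $\phi_\Phi(\eta h)=\theta(t)^{-1}\chi_s(\lambda)^{-1}\Phi(z)$, and

$$a_i=\frac1{tz_{jk}},\qquad u_i=z_{ii}-\frac{z_{ij}z_{ik}}{z_{jk}},\qquad\frac{a_i}{d_i}=t\,\frac{z_{ij}z_{ik}}{z_{jk}}.$$

On the support of $\Phi$ the variable $u$ is bounded, so $\mathbf n(u_i)$ fixes $W_i^{[m]}$ for large $m$. By (2.4), the integral equals $(1-\ell^{-2})^{-3}$ times

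$$\int\psi_\ell(-t)\,\theta(t)^{-1}\Phi(z)\prod_i\xi_i(a_i)^{-1}\,dt\,du\prod_i d^\times a_i
=\int\Phi(z)\prod_i\frac{\xi_i(z_{jk})}{|z_{jk}|}\int\psi_\ell(-t)\xi_0(t)\,d^\times t\,dz .$$

Here $t$ runs over the ball defined by the three conditions $|a_i/d_i|\le\ell^m$. Its radius tends to infinity with $m$, uniformly in $z$. The inner integral is therefore $\gamma(\xi_0)^{-1}$. ∎

### 2.3. The $p$-adic section

Let $\ell=p$, and suppose that the $\mu_i$ are unramified. Define $\Phi_p$ by

$$\int\Phi_p(z)\psi_p(\mathrm{tr}\,Bz)\,dz=\prod_{i=1}^3\mathbb I_{p\mathbf Z_p}(b_{ii})\cdot(\chi\omega_i\,\mathbb I_{\mathbf Z_p^\times})(b_i).\tag{2.6}$$

**Corollary 2.2.** *We have*

$$Z(W_1^{[\infty]},W_2^{[\infty]},W_3^{[\infty]},\phi_{\Phi_p})=(1+p^{-1})^{-3}\prod_{i=0}^3\gamma(\xi_i)^{-1}.$$

*For some $m$ independent of $s$, every $\left(\left(\begin{smallmatrix}a_i&*\\c_i&d_i\end{smallmatrix}\right)\right)_i\in H(\mathbf Z_p)$ with $p^m\mid c_i$ acts on $\phi_{\Phi_p}$ by $\prod\omega_i(d_i)$.*

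*Proof.* Since $\xi_i=\chi\omega_i$ on units, the formula follows from Proposition 2.1 and (2.3).

The section is fixed by $\mathbf n(\mathrm{Sym}_3(\mathbf Z_p))$. It is also fixed by $\mathbf n^-(w)$ for small $w$, because $\Phi_p$ is a Schwartz function and the lower half of $J\mathbf n(z)\mathbf n^-(w)$ is $(1+zw,z)$. Finally, a diagonal element of $H(\mathbf Z_p)$ with similitude $\lambda$ acts by

$$\theta(\lambda^2/a_1a_2a_3)\chi(\lambda)^{-1}\prod_i(\chi\omega_i)(a_ja_k/\lambda)=\prod_i\omega_i(d_i).\qquad∎$$

### 2.4. The primes of the tame level

Suppose that $\chi$ is unramified, and that each $\pi_i$ is unramified or an unramified twist of the Steinberg representation. Suppose also that at least one $\pi_i$ is special. Let $W_i^\circ$ be the new vector of $\pi_i^\vee$ with $W_i^\circ(1)=1$, and put $\Phi_\ell=\mathbb I_{\mathrm{Sym}_3(\mathbf Z_\ell)}$.

**Corollary 2.3.** *We have*

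$$(\ell+1)^3\,\frac{Z(W_1^\circ,W_2^\circ,W_3^\circ,\phi_{\Phi_\ell})}{L(s+\frac12,\pi_1\times\pi_2\times\pi_3\otimes\chi)}=\begin{cases}(\ell\,\xi_0(\ell))^{-1}&\text{if all }\pi_i\text{ are special},\\-\ell&\text{otherwise.}\end{cases}$$

*Proof.* We identify unramified characters with their values at $\ell$. On $\mathrm{GSp}_6(\mathbf Z_\ell)$, the section is the characteristic function of the matrices whose lower left block is invertible modulo $\ell$. It is thus fixed by $\mathbf n^-(\ell\,\mathrm{Sym}_3(\mathbf Z_\ell))$, and we may replace $W_i^{[\infty]}$ by $W_i^{[1]}$ in Proposition 2.1.

Comparing values at $\mathrm{diag}(y,1)J^{-1}$ gives

$$W^\circ=-\ell^{-1}W^{[1]}\quad(\pi\text{ special}),\qquad 
W^\circ=\frac{\mu W^{[1]}_{\mu,\nu}-\nu W^{[1]}_{\nu,\mu}}{\mu-\nu}\quad(\pi\text{ unramified}),\tag{2.7}$$

where subscripts indicate the refinement. The first equality is the Atkin–Lehner relation, and the second is the usual formula for the spherical Whittaker function. The zeta integral is continuous in the Satake parameters, so we may assume $\mu_i\neq\nu_i$.

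Proposition 2.1 is symmetric in the indices, so let $\pi_1$ be special. Then $\xi_1=\ell\xi_0$, whence $\gamma(\xi_0)^{-1}(1-\xi_1)^{-1}=-(\ell\xi_0)^{-1}(1-\xi_0)^{-1}$. Put $X=\chi\mu_1\ell^{-s-1/2}$ and

$$L_4^{-1}=(1-X\mu_2\mu_3)(1-X\nu_2\mu_3)(1-X\mu_2\nu_3)(1-X\nu_2\nu_3).$$

Proposition 2.1 and (2.7) give

$$(\ell+1)^3Z(W_1^\circ,W_2^{[1]},W_3^{[1]},\phi_{\Phi_\ell})=\frac{\ell}{\xi_0(1-\xi_0)(1-\xi_2)(1-\xi_3)}=\ell L_4\,\frac{1-X\nu_2\nu_3}{X\mu_2\mu_3}.$$

If all $\pi_i$ are special, the $L$-factor is $\big((1-\xi_0)(1-\xi_2)(1-\xi_3)\big)^{-1}$, and (2.7) contributes $\ell^{-2}$.

Otherwise the $L$-factor is $L_4$, and we may suppose that $\pi_3$ is unramified. Applying (2.7) to $\pi_3$ yields $\ell L_4\nu_2/\mu_2$. Applying either case of (2.7) to $\pi_2$ then yields $-\ell L_4$. ∎

## 3. The local zeta integral: the real case

Fix an integer $\kappa\ge2$ and a triple $r\in\mathbf Z_{\ge0}^3$ with sum $|r|$. Put

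$$k_i=\kappa+r_j+r_k,\qquad\alpha=s+1+\tfrac\kappa2,\qquad\beta=s+1-\tfrac\kappa2,\qquad A_i=\alpha-1+r_j+r_k,$$

$$\Delta_r=\Gamma(\alpha+|r|)\,\Gamma(2\alpha-2+|r|)\prod_{i=1}^3\frac{\Gamma(\alpha-1+r_i)}{\Gamma(A_i)}.$$

### 3.1. A five-term identity

Let $Z=(z_{ij})$ vary in the Siegel half-space of degree $3$. Write $Y=\mathrm{Im}\,Z$, $Z^{-1}=(w_{ij})$ and $\partial_{ij}=-\partial/\partial z_{ij}$. Put

$$M_r(Z)=\det(Z)^{-\alpha}w_{23}^{r_1}w_{13}^{r_2}w_{12}^{r_3}.$$

**Lemma 3.1.** *There is a polynomial $P_r$ in the $\partial_{ij}$, with coefficients in $\mathbf Q(\alpha)$ regular for $\mathrm{Re}\,\alpha>1$, such that*

$$\Delta_rM_r=\Delta_0P_r(\partial)M_0,\qquad P_r\equiv\partial_{23}^{r_1}\partial_{13}^{r_2}\partial_{12}^{r_3}\pmod{\partial_{11},\partial_{22},\partial_{33}}.$$

*The index $i$ occurs exactly $r_j+r_k$ times in each monomial of $P_r$.*

*Proof.* Let $e_i$ be the standard basis of $\mathbf Z^3$. Put $M=M_{r+e_1}$, $u=w_{22}w_{13}/(w_{12}w_{23})$ and $v=w_{33}w_{12}/(w_{13}w_{23})$. From $d\log\det Z=\mathrm{tr}(Z^{-1}dZ)$ and $d(Z^{-1})=-Z^{-1}\,dZ\,Z^{-1}$ we obtain

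$$\begin{aligned}
\partial_{23}M_r&=(r_1uv+r_3u+r_2v+2\alpha+|r|)M,\\
\partial_{22}M_{r+e_2-e_3}&=(A_2u+r_2+1)M,\\
\partial_{33}M_{r-e_2+e_3}&=(A_3v+r_3+1)M,\\
\partial_{22}\partial_{33}M_{r-e_1}&=\big((A_2u+r_2)(A_3v+r_3)+\alpha-1+|r|\big)M.
\end{aligned}$$

Eliminating $uv$, $u$ and $v$ gives

$$\begin{aligned}
(\alpha-1+r_1)(\alpha+|r|)(2\alpha-2+|r|)M={}&A_2A_3\,\partial_{23}M_r-r_1\,\partial_{22}\partial_{33}M_{r-e_1}\\
&-r_3(\alpha-1+r_2)\,\partial_{22}M_{r+e_2-e_3}\\
&-r_2(\alpha-1+r_3)\,\partial_{33}M_{r-e_2+e_3}.
\end{aligned}$$

The coefficient on the left is $A_2A_3\Delta_{r+e_1}/\Delta_r$, and every term with a negative index has coefficient zero. The lemma follows by symmetry and induction on $|r|$. ∎

### 3.2. The section and its Fourier coefficients

For $g\in\mathrm{Sp}_6(\mathbf R)$ with lower blocks $(C,D)$, put $S(g,Z)=(CZ+D)^{-1}C$ and

$$K_r(g,Z)=\frac{\det(Y)^\beta\prod_iS(g,Z)_{jk}^{r_i}}{\det(CZ+D)^{\kappa}\,|\det(CZ+D)|^{2\beta}}.$$

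Since $d\log\det(CZ+D)=\mathrm{tr}(S\,dZ)$, the cocycle relation gives

$$S(gh,Z)=(C_hZ+D_h)^{-1}S(g,hZ)\,{}^t(C_hZ+D_h)^{-1}+S(h,Z).$$

If $h\in\mathrm{SL}_2(\mathbf R)^3$ and $z$ is diagonal, then $S(h,z)$ is diagonal. Therefore

$$K_r(gh,z)=K_r(g,hz)\prod_i(c_iz_i+d_i)^{-k_i}.\tag{3.1}$$

Let $\pi_i$ be the unitary discrete series of weight $k_i$, and let $\chi$ have finite order, so that $\theta=\mathrm{sgn}^\kappa|\cdot|^{2s+2}$. Define $\phi_\infty\in I(s)$ by its values on $\mathrm{Sp}_6(\mathbf R)$:

$$\phi_\infty(g)=c_\infty\Delta_rK_r(g,\mathbf i1_3),\qquad c_\infty=\mathbf i^{|r|-\kappa}\,2^{2-3\kappa-|r|}\,\pi^{2-3\alpha-|r|}.$$

For a smooth function $E(Z)$, put

$$\mathcal DE(z)=c_\infty\Delta_0\det(Y)^\beta\,P_r(\partial)\big(\det(Y)^{-\beta}E\big)\Big|_{Z=z=\mathrm{diag}(z_1,z_2,z_3)}.$$

The function $\det(Y)^{-\beta}K_r(J\mathbf n(X),Z)$ is $M_r(Z+X)$ times an antiholomorphic function independent of $r$. Hence Lemma 3.1 gives

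$$c_\infty\Delta_rK_r(J\mathbf n(X),z)=\mathcal DK_0(J\mathbf n(X),\cdot)(z).\tag{3.2}$$

We therefore need only the classical Fourier coefficients of scalar weight,

$$\mathcal W_B(Z)=\int_{\mathrm{Sym}_3(\mathbf R)}K_0(J\mathbf n(X),Z)\,\mathbf e(-\mathrm{tr}\,BX)\,dX\qquad(\det B\ne0).$$

By [Sh82, Theorem 4.2, (4.34.K), (4.35.K)], these extend to entire functions of $s$ and have the following values at $s=\pm(\kappa/2-1)$, where $(\alpha,\beta)$ is $(\kappa,0)$ or $(2,2-\kappa)$. They vanish unless $B>0$, and for $B>0$,

$$\mathcal W_B(Z)=\frac{\mathbf i^{\kappa}2^{3\kappa-3}\pi^{3\alpha-3/2}}{\Gamma(\alpha)\Gamma(\alpha-\frac12)\Gamma(\alpha-1)}\det(B)^{\alpha-2}\,\mathbf e(\mathrm{tr}\,BZ).\tag{3.3}$$

Write $P_r(B)$ for the value of $P_r$ at $\partial_{ii}=b_{ii}$, $\partial_{jk}=b_i$.

**Lemma 3.2.** *For $s=\pm(\kappa/2-1)$ and $B>0$,*

$$\mathcal D\mathcal W_B(z)=(4\det B)^{\alpha-2}R_B(y_1^{-1},y_2^{-1},y_3^{-1})\,\mathbf e\Big(\sum_ib_{ii}z_i\Big),$$

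*where $R_B$ is a polynomial of degree $<k_i/2$ in its $i$-th variable, with constant term $P_r(B)$.*

*Proof.* By the duplication formula, (3.3) says that

$$c_\infty\Delta_0(-2\pi\mathbf i)^{|r|}\,\mathcal W_B=(4\det B)^{\alpha-2}\mathbf e(\mathrm{tr}\,BZ).$$

Apply Leibniz's rule. The terms in which $\det(Y)^{-\beta}$ is not differentiated give $P_r(B)$.

Consider a derivative of $\det(Y)^{-\beta}$ in which the index $i$ occurs $m_i$ times. At diagonal $Y$ it is a constant times $\det(Y)^{-\beta}\prod y_i^{-m_i/2}$, and it vanishes unless all $m_i$ are even. Both facts follow from the substitution $Y\mapsto tYt$ with $t$ real and diagonal. Finally, $m_i\le r_j+r_k<k_i$. ∎

### 3.3. The zeta integral

Let $W_i$ be the antiholomorphic Whittaker function of weight $-k_i$. It is supported on matrices of positive determinant, and $W_i\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)=y^{k_i/2}\mathbf e(-\bar z)$ for $z=x+\mathbf iy\in\mathfrak H$.

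**Proposition 3.3.** *With $s'=s-1+|k|/2$,*

$$Z(W_1,W_2,W_3,\phi_\infty)=\tfrac12(-2)^{-|k|}\,\Gamma_{\mathbf C}(s')\prod_{i=1}^3\Gamma_{\mathbf C}(s'+1-k_i).$$

*Proof.* Put $z=z_1+z_2+z_3=x+\mathbf iy$ and $A=A_1+A_2+A_3=3\alpha-3+2|r|$. By (2.1), (3.1) and Dirichlet's integral,

$$\begin{aligned}\frac{Z}{c_\infty\Delta_r}&=\int_{\mathbf R\times\mathbf R_+^3}\frac{\mathbf e(-\bar z)}{z^{\kappa+|r|}|z|^{2\beta}}\,dx\prod_iy_i^{A_i-1}dy_i\\
&=\frac{\prod_i\Gamma(A_i)}{\Gamma(A)}\int_{\mathfrak H}\frac{y^{A-1}\,\mathbf e(-\bar z)}{z^{\kappa+|r|}|z|^{2\beta}}\,dx\,dy.\end{aligned}$$

Write $z=te^{\mathbf i\vartheta}$. The integral over $t$ is $\Gamma(s')(2\pi)^{-s'}e^{\mathbf is'(\vartheta-\pi/2)}$. Since $s'-\kappa-|r|=\alpha-2$, what remains is Cauchy's beta integral [DLMF, 5.12.6]:

$$\int_0^\pi(\sin\vartheta)^{A-1}e^{\mathbf i(\alpha-2)\vartheta}d\vartheta=\frac{2^{1-A}\pi\,e^{\pi\mathbf i(\alpha-2)/2}\,\Gamma(A)}{\Gamma(2\alpha-2+|r|)\,\Gamma(\alpha+|r|)}.$$

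By the definition of $\Delta_r$,

$$Z=c_\infty\,\mathbf i^{-\kappa-|r|}\,2^{1-A}\pi\,(2\pi)^{-s'}\Gamma(s')\prod_i\Gamma(\alpha-1+r_i).$$

This is the stated formula, because $\alpha-1+r_i=s'+1-k_i$ and $|k|=3\kappa+2|r|$. ∎

## 4. Ordinary modular forms and Hida's functional

Fix an identification $\overline{\mathbf Q}_p\simeq\mathbf C$. In this section $\mathbf f$ is one of the three families, with tame conductor $N_{\mathbf f}$, and $f=\mathbf f_Q$ is a specialization of weight $k$.

### 4.1. The period

We identify modular forms with their unitary adelic lifts. Let $\langle\ ,\ \rangle$ be the integral of a product of two forms over $\mathbf A^\times\mathrm{GL}_2(\mathbf Q)\backslash\mathrm{GL}_2(\mathbf A)$, which is given volume $\pi/3$. Put $\mathrm{ind}(M)=[\mathrm{SL}_2(\mathbf Z):\Gamma_0(M)]$. Then $\langle f^\circ,\overline{f^\circ}\rangle=\|f^\circ\|^2/\mathrm{ind}(N_{\mathbf f}p^c)$.

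Let $\pi$ be the representation generated by $f$. Its component $\pi_p$ has a refinement $(\mu,\nu)$ with $\mu$ unramified and

$$\mu(p)=\nu(p)^{-1}=a_pp^{(1-k)/2},\qquad\nu|_{\mathbf Z_p^\times}=\chi_f^{-1}.$$

Let $f^{[m]}\in\pi^\vee$ be obtained from $\overline{f^\circ}$ by replacing the $p$-component of its Whittaker function by $W^{[m]}$. Since $U_p=p^{k/2-1}\sum_{b \bmod p}\rho\left(\begin{smallmatrix}p&b\\0&1\end{smallmatrix}\right)$, the equivariance of $W^{[\infty]}$ gives

$$\langle U_pF,f^{[\infty]}\rangle=a_p\langle F,f^{[\infty]}\rangle.\tag{4.1}$$

**Lemma 4.1.** $\displaystyle\langle f,f^{[\infty]}\rangle=\frac{\|f^\circ\|^2\,\mathcal E_p(f,\mathrm{Ad})}{\mathrm{ind}(N_{\mathbf f})(1+p^{-1})}.$

*Proof.* Let $W_f$ and $W_{f^\circ}$ be the $p$-components of the $\bar\psi$-Whittaker functions of $f$ and $f^\circ$. Put $\mathbf t(y)=\mathrm{diag}(y,1)$. Up to a scalar, the only invariant pairing of $\pi_p$ with $\pi_p^\vee$ is $(W,W')=\int WW'(\mathbf t(y))\,d^\times y$. Hence

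$$\frac{\langle f,f^{[\infty]}\rangle}{\langle f^\circ,\overline{f^\circ}\rangle}=\frac{(W_f,W^{[\infty]})}{(W_{f^\circ},\overline{W_{f^\circ}})}.$$

We have $W_f(\mathbf t(y))=\mu(y)|y|^{1/2}\mathbb I_{\mathbf Z_p}(y)$. The local functional equation [JL, Theorem 2.18] gives

$$\int W_f(\mathbf t(y)J^{-1})\nu(y)^{-1}|y|^{\frac12-s}d^\times y=\gamma(s,\pi_p\otimes\mu^{-1},\bar\psi_p)\frac{1-p^{-1}}{1-p^{-s}}=\gamma(s,\nu/\mu,\bar\psi_p)\frac{1-p^{-1}}{1-p^{s-1}}.$$

At $s=0$ this says $(W_f,W^{[\infty]})=\chi_f(-1)\gamma(\nu/\mu)$. Put $b=a_p^{-2}p^{k-1}$. The lemma now follows from these standard values.

| case | $\gamma(\nu/\mu)$ | $(W_{f^\circ},\overline{W_{f^\circ}})$ | $\mathrm{ind}(p^c)$ |
|---|---|---|---|
| $c=0$ | $\dfrac{1-b}{1-(pb)^{-1}}$ | $\dfrac{1+p^{-1}}{(1-b/p)(1-(pb)^{-1})}$ | $1$ |
| $c=1,\ \chi_f=1$ | $\dfrac{1-p}{1-p^{-2}}$ | $\dfrac1{1+p^{-1}}$ | $p+1$ |
| $\chi_f\ne1$ | $b^c\,\mathfrak g(\chi_f)$ | $1$ | $p^c(1+p^{-1})$ |

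∎

### 4.2. The ordinary projection

Fix a large integer $m$. Let $\mathcal N_f$ be the finite-dimensional space of nearly holomorphic forms $F$ of weight $k$, level $\Gamma_0(Np^m)$ and character $\chi_f$ such that

* $F$ has degree $<k/2$ in $y^{-1}$;
* for every $g\in\Gamma_0(p^m)$, the expansion of $F|_kg$ involves only positive powers of $q$.

Write $\mathbf a(n,F)$ for the coefficient of $q^ny^0$.

**Lemma 4.2.** *For $F\in\mathcal N_f$ there is an ordinary cusp form $eF$ of the same weight, level and character such that*

$$\mathbf a(n,eF)=\lim_{t\to\infty}\mathbf a(p^{t!}n,F)\quad(p\text{-adically}),\qquad\langle eF,f^{[\infty]}\rangle=\langle F,f^{[\infty]}\rangle.$$

*Proof.* By Shimura's structure theorem [Hi93, §10.1], $F=F_0+\sum_{j\ge1}\delta^jF_j$, where $F_j$ is holomorphic of weight $k-2j$ and $\delta$ is the Maass–Shimura operator. The terms with $j\geq1$ are orthogonal to holomorphic cusp forms, and

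$$\mathbf a(n,F)=\mathbf a(n,F_0)+\sum_{j\ge1}n^j\mathbf a(n,F_j).$$

The same identity for $F|_kg$ and $n=0$ shows that $F_0\in\mathcal N_f$. Holomorphic forms have $p$-adically bounded coefficients, so we may replace $F$ by $F_0$. Let $e=\lim U_p^{t!}$ be Hida's projector. The two equalities then hold, by (4.1) and $a_p^{t!}\to1$.

It remains to prove that $eF$ is cuspidal. For $x\in\mathbf Q$ put $c_F(x)=\lim_{y\to0^+}y^kF(x+\mathbf iy)$. If $x=g\infty$ and $g\in\mathrm{SL}_2(\mathbf Z)$ has lower left entry $d$, then $c_F(x)=(\mathbf i/d)^k\mathbf a(0,F|_kg)$. These constant terms take finitely many values, and they vanish when $p^m\mid d$. So $c_F$ is $p$-adically bounded. Since

$$c_{U_pF}(x)=p^{k-1}\sum_{b\bmod p}c_F\Big(\frac{x+b}p\Big)$$

and $k\ge2$, we get $c_{eF}=0$. ∎

### 4.3. The functional in families

For $M\mid N$, let $\mathbf S(M)$ be the module of ordinary $\mathbf I$-adic cusp forms of tame level $M$ with the character of $\mathbf f$. We use the same foundations of Hida theory as [HY]; see [Hi88a], [Hi88b, §3], [Hi93, §7.3], [Wil, §1], and [GhK] for $p=2$.

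* **(H1)** The module $\mathbf S(M)$ is the base change of a finite free $\Lambda$-module. Its specialization at any arithmetic point is the full module of classical ordinary cusp forms, with integral coefficients, of the corresponding weight and character. The trace $\mathrm{Tr}:\mathbf S(N)\to\mathbf S(N_{\mathbf f})$ specializes to the classical trace.
* **(H2)** The family $\mathbf f$ defines an idempotent $1_{\mathbf f}$ in the Hecke algebra of tame level $N_{\mathbf f}$ over $\mathrm{Frac}\,\mathbf I$. Its ideal of denominators is the congruence ideal $C(\mathbf f)$. It is regular at each arithmetic point $Q$, where it specializes to the Hecke projector onto the line of $\mathbf f_Q$.

**Proposition 4.3.** *There is a finitely supported function $\mathbf c:\mathbf Z_{>0}\to\mathrm{Frac}\,\mathbf I$ with the following properties. Its values are regular at arithmetic points and satisfy $C(\mathbf f)\mathbf c(n)\subset\mathbf I$. For every arithmetic $Q$ and every $F\in\mathcal N_f$,*

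$$\sum_n\mathbf c(n)(Q)\lim_{t\to\infty}\mathbf a(p^{t!}n,F)=\frac{\mathrm{ind}(N)(1+p^{-1})}{\|f^\circ\|^2\,\mathcal E_p(f,\mathrm{Ad})}\,\langle F,f^{[\infty]}\rangle.$$

*Proof.* By (H1), the $q$-expansions of a basis of $\mathbf S(N)$ remain linearly independent modulo the maximal ideal. So there are a finite set $\Sigma\subset\mathbf Z_{>0}$ and a basis $(\mathbf F_n)_{n\in\Sigma}$ with $\mathbf a(n',\mathbf F_n)=\delta_{nn'}$ for $n,n'\in\Sigma$. Put $\mathbf c(n)=\mathbf a(1,1_{\mathbf f}\mathrm{Tr}\,\mathbf F_n)$ for $n\in\Sigma$, and $\mathbf c(n)=0$ otherwise. Regularity and integrality follow from (H2).

By (H1), $eF=\sum_{n\in\Sigma}\mathbf a(n,eF)\mathbf F_{n,Q}$. The left side is therefore $\mathbf a(1,1_f\mathrm{Tr}\,eF)$. The form $f$ spans the ordinary forms of tame level $N_{\mathbf f}$ in $\pi$, so the kernel of $1_f$ pairs to zero with $\pi^\vee$. Hence

$$\mathbf a(1,1_f\mathrm{Tr}\,eF)=\frac{\langle\mathrm{Tr}\,eF,f^{[\infty]}\rangle}{\langle f,f^{[\infty]}\rangle}=\frac{\mathrm{ind}(N)}{\mathrm{ind}(N_{\mathbf f})}\,\frac{\langle eF,f^{[\infty]}\rangle}{\langle f,f^{[\infty]}\rangle}.$$

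Now apply Lemmas 4.1 and 4.2. ∎

## 5. The four-variable $p$-adic $L$-function

### 5.1. The Eisenstein series

Fix $x\in\mathfrak X^{\rm bal}$. Let $\pi_i$ be generated by $f_i$, with central character $\omega_i$. Let $\chi$ be the finite order Hecke character, unramified at the primes $\ell\ne p$, with $\chi_p|_{\mathbf Z_p^\times}=\epsilon_P\boldsymbol\omega^{a-k_P}$. Put

$$s_0=k_P+1-\tfrac{|k|}2,\qquad\kappa=2+2|s_0|,\qquad r_i=\min(k_P,|k|-2-k_P)-k_i.$$

Criticality says precisely that all $r_i\ge0$. We have $k_i=\kappa+r_j+r_k$ and $s_0=\pm(\kappa/2-1)$. At $s=s_0$ we also have $s'=k_P$ and $\alpha-2+r_i=k_P-k_i$.

Let $\phi$ be the product of $\phi_\infty$, the sections $\phi_{\Phi_\ell}$ for $\ell\mid Np$, and the spherical sections at the other primes. With $\mathcal P$ the Siegel parabolic, put

$$E(g)=\sum_{\gamma\in\mathcal P(\mathbf Q)\backslash\mathrm{GSp}_6(\mathbf Q)}\phi(\gamma g),\qquad b(s)=L^{(Np)}(0,\theta)\,L^{(Np)}(-2,\theta^2),$$

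$$G_s(z_1,z_2,z_3)=b(s)\prod_iy_i^{-k_i/2}\cdot E\Big(\big(\mathbf n(x_i)\,\mathrm{diag}(y_i^{1/2},y_i^{-1/2})\big)_i\Big).$$

By Langlands' theory, $E$ continues meromorphically in $s$ as a smooth automorphic form. By (3.1) and Corollary 2.2, $G_s$ has weight $k_i$, level $\Gamma_0(Np^m)$ and character $\chi_{f_i}$ in the variable $z_i$.

We recall two facts about the local Fourier coefficient $\int\phi_\ell(J\mathbf n(z))\psi_\ell(\mathrm{tr}\,Bz)dz$ for $\det B\ne0$.

* It is entire in $s$ for any holomorphic section [Kar, Corollary 3.6.1].
* For the spherical section it vanishes unless $B$ is half-integral at $\ell$. In that case it equals
$$(1-\theta_\ell(\ell))(1-\ell^2\theta_\ell(\ell)^2)\,F_{B,\ell}(\theta_\ell(\ell)).$$
Here $F_{B,\ell}\in\mathbf Z[X]$ depends only on the $\mathrm{GL}_3(\mathbf Z_\ell)$-class of $B$, and it equals $1$ for almost all $\ell$ [Sh97, Theorem 13.6].

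### 5.2. Interpolation of the Fourier coefficients

Define characters $\mathbf Z_p^\times\to\mathbf I_4^\times$ by

$$\boldsymbol\chi_0(b)=\boldsymbol\omega(b)^a\,[b/\boldsymbol\omega(b)]_0,\qquad\boldsymbol\chi_i(b)=\chi_i(b)\,[b/\boldsymbol\omega(b)]_i .$$

The brackets denote group-like elements in the cyclotomic variable and in the $i$-th weight variable. For $\underline n\in\mathbf Z_{>0}^3$ put

$$\mathcal A(\underline n)=\sum_B\ \prod_{i=1}^3(\boldsymbol\chi_0\boldsymbol\chi_i^{-1})(b_i)\prod_{\ell\nmid Np}F_{B,\ell}\big(\ell^{-4}(\boldsymbol\chi_0^{-2}\boldsymbol\chi_1\boldsymbol\chi_2\boldsymbol\chi_3)(\ell)\big).$$

This finite sum runs over the half-integral $B>0$ with diagonal $\underline n$ and $p\nmid b_1b_2b_3$. Changing the signs of two of the $b_i$ preserves the summand, since the $\chi_i$ are even. These sign changes define a free action of a group of order $4$, so $\mathcal A(\underline n)\in4\mathbf I_4$.

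**Proposition 5.1.** *The function $G_s$ is holomorphic at $s=s_0$, and its value $G_x$ there lies in $\mathcal N_{f_1}\otimes\mathcal N_{f_2}\otimes\mathcal N_{f_3}$. For every $\underline n$,*

$$\mathbf a(p^t\underline n,G_x)-\mathcal A(p^t\underline n)(x)\longrightarrow0\qquad p\text{-adically as }t\to\infty.$$

*Proof.* The section at $p$ is supported on the big cell. So only the elements $J\mathbf n(X)$ with $X\in\mathrm{Sym}_3(\mathbf Q)$ contribute to $G_s$. By (3.1) and (3.2), $G_s=\mathcal DE_0$, where

$$E_0(Z)=b(s)\sum_XK_0(J\mathbf n(X),Z)\prod_\ell\phi_\ell(J\mathbf n(X))$$

is a Siegel Eisenstein series of scalar weight $\kappa$.

Its $B$-th Fourier coefficient is $b(s)$ times the product of the local coefficients. By (2.6) this vanishes unless $b_{ii}\in p\mathbf Z_p$ and $b_i\in\mathbf Z_p^\times$. In that case $B$ is non-singular, because

$$4\det B=b_1b_2b_3+4b_{11}b_{22}b_{33}-\sum_ib_{ii}b_i^2.$$

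So all Fourier coefficients are entire in $s$. Hence $E_0$ and $G_s$ are holomorphic at $s_0$, and only positive definite $B$ contribute there.

Applying an element of $\Gamma_0(p^m)^3$ to $G_s$ multiplies the section at $p$ by a scalar and otherwise changes only the sections at $\ell\mid N$. The same argument thus applies to these translates. Since $G_x$ has moderate growth, Lemma 3.2 shows that it lies in $\mathcal N_{f_i}$ as a function of each $z_i$. It therefore lies in the tensor product.

For $t\ge1$, Lemma 3.2 also gives

$$\mathbf a(p^t\underline n,G_x)=\sum_B(4\det B)^{\alpha-2}P_r(B)\prod_i(\chi\omega_i)_p(b_i)\prod_{\ell\nmid Np}F_{B,\ell}(\theta_\ell(\ell)),$$

where $B$ runs over the same set as in $\mathcal A(p^t\underline n)$. The factor $(4\det B)^{\alpha-2}P_r(B)$ is a fixed polynomial with rational coefficients. When the diagonal of $B$ is zero, it equals $\prod b_i^{\alpha-2+r_i}=\prod b_i^{k_P-k_i}$. The other factors are $p$-integral, so replacing the polynomial by this monomial changes the sum by $O(p^t)$.

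It remains to note that, after specialization at $x$,

$$(\boldsymbol\chi_0\boldsymbol\chi_i^{-1})(b)=(\chi\omega_i)_p(b)\,b^{k_P-k_i},\qquad\ell^{-4}(\boldsymbol\chi_0^{-2}\boldsymbol\chi_1\boldsymbol\chi_2\boldsymbol\chi_3)(\ell)=\theta_\ell(\ell).\qquad∎$$

### 5.3. The global integral

Put $N^-=\gcd(N_1,N_2,N_3)$ and

$$\mathfrak f=\prod_{\ell\mid N/N^-}(-\ell)\ \prod_{\ell\mid N^-}\frac{\boldsymbol\chi_0(\ell)}{\ell\,\mathbf a(\ell,\mathbf f_1)\,\mathbf a(\ell,\mathbf f_2)\,\mathbf a(\ell,\mathbf f_3)}.$$

This is a unit of $\mathbf I_4$. Indeed, $\mathbf I$ is local, and for $\ell\mid N_i$ the number $\mathbf a(\ell,f_i)^2=\chi_{f_i}(\ell)\ell^{k_i-2}$ is a $p$-adic unit.

**Proposition 5.2.** *We have*

$$\mathrm{ind}(N)^3(1+p^{-1})^3\,\big\langle G_x,\,f_1^{[\infty]}\otimes f_2^{[\infty]}\otimes f_3^{[\infty]}\big\rangle=2(-2)^{-|k|}\,\mathfrak f(x)\,\Gamma_{V_x}(0)L(V_x,0)\,\mathcal E_p(V_x^+).$$

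*Proof.* Take $m$ large. For $\mathrm{Re}\,s\gg0$, the basic identity of [PSR, §2] states that

$$\int_{Z_H(\mathbf A)H(\mathbf Q)\backslash H(\mathbf A)}E(h)\prod_if_i^{[m]}(h_i)\,dh=\prod_vZ_v,$$

where the $Z_v$ are the local integrals of §2.1.

By strong approximation, both this integral and the triple pairing reduce to integrals over $(\Gamma_0(Np^m)\backslash\mathfrak H)^3$. The triple pairing has total volume $(\pi/3)^3$. The integral above has total volume $\frac14(\pi/3)^3$, because the subgroup of $\mathrm{SL}_2(\mathbf Z)^3/\{\pm1\}$ acting trivially on $\mathfrak H^3$ has order $4$. By (2.2), therefore,

$$\big\langle G_s,\otimes_if_i^{[\infty]}\big\rangle=4\,Z_\infty Z_p\prod_{\ell\mid N}Z_\ell\cdot L^{(Np)}(s+\tfrac12,\pi_1\times\pi_2\times\pi_3\otimes\chi).$$

Insert Proposition 3.3 and Corollaries 2.2 and 2.3. We identify the resulting factors as follows.

* For $\ell\ne p$, the automorphic Euler factor is $L_\ell(V_x,s-s_0)$, by local-global compatibility.
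* For $\ell\mid N^-$ and $s=s_0$, we have $\xi_0(\ell)=\chi_\ell(\ell)\ell^{-k_P}\prod_i\mathbf a(\ell,f_i)$. So the constants of Corollary 2.3 multiply to $\mathfrak f(x)$.
* Geometric Frobenius acts on the unramified line of $V_{f_i}$ by $\mathbf a(p,f_i)$ [Wil, Theorem 2]. Hence the semisimplification of $\mathrm{WD}_p(V_x^+)\otimes|\cdot|^{s-s_0}$ is $\xi_0\oplus\xi_1\oplus\xi_2\oplus\xi_3$.

Gamma factors do not depend on the monodromy operator. Thus $\prod_{i=0}^3\gamma(\xi_i)^{-1}$, divided by $L_p(V_x,s-s_0)$, takes the value $\mathcal E_p(V_x^+)$ at $s_0$. Analytic continuation to $s_0$ proves the proposition. ∎

### 5.4. Proof of Theorem A

The ring $\mathbf I_4$ is compact. For each $\underline n$, choose a limit point $\mathcal G(\underline n)\in\mathbf I_4$ of the sequence $\frac14\mathcal A(p^{t!}\underline n)$. By Lemma 4.2 and Proposition 5.1,

$$4\,\mathcal G(\underline n)(x)=\lim_{t\to\infty}\mathbf a(p^{t!}\underline n,G_x)\qquad\text{for every }x\in\mathfrak X^{\rm bal}.$$

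Let $\mathbf c_i$ be the function attached to $\mathbf f_i$ by Proposition 4.3. Define the finite sum

$$\mathcal L=\frac1{4\mathfrak f}\sum_{\underline n}\big(\mathbf c_1(n_1)\otimes\mathbf c_2(n_2)\otimes\mathbf c_3(n_3)\big)\,\mathcal G(\underline n).$$

Property (2) holds because $H_i\mathbf c_i(n)\in\mathbf I$ and $\mathfrak f$ is a unit. Applying Proposition 4.3 in each variable, and then Proposition 5.2, we get

$$\mathcal L(x)=\frac{(-2)^{-|k|}}8\cdot\frac{\Gamma_{V_x}(0)L(V_x,0)\,\mathcal E_p(V_x^+)}{\prod_i\|f_i^\circ\|^2\,\mathcal E_p(f_i,\mathrm{Ad})}.$$

Since $(-2)^{-|k|}/8=\mathbf i^{|k|-3}(-2\mathbf i)^{-|k|-3}$, this is (1.1). ∎

## 6. The prime $2$

*Proof of Proposition B.* Let $f=q-q^2-2q^3+\cdots$ be the newform of weight $2$ and level $14$. It has $\mathbf a(2,f)=-1$ and $\mathbf a(7,f)=1$.

The space $S_2(\Gamma_0(28))$ is spanned by $f(z)$ and $f(2z)$, so its ordinary part is the line of $f$. By (H1), the ordinary cusp forms of tame level $7$ and trivial character form a $\Lambda$-module of rank one. The Hecke algebra of [HY, §7.3] also includes the other even characters modulo $14$. These have order $3$, so they belong to other local components. The congruence ideal is therefore $\Lambda$.

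Take the point $x$ with $f_1=f_2=f_3=f$, $k_P=2$ and $\epsilon_P=1$. For a newform of square-free level $M$ with $t$ prime factors, whose triple product has root number $+1$, the formula of Gross and Kudla [GK, §11] reads

$$L(f\otimes f\otimes f,2)=\frac{(8\pi^2\|f\|^2)^3}{2^{t+1}\pi M}\cdot\frac{\big(\sum_hw_h^2\lambda_h^3\big)^2}{\big(\sum_hw_h\lambda_h^2\big)^3}.$$

In our case $h$ runs over the ideal classes of an Eichler order of level $2$ in the definite quaternion algebra of discriminant $7$. The numbers $2w_h$ are the orders of the unit groups, and $\sum\lambda_h[h]$ is the divisor of degree zero corresponding to $f$.

There are two classes, and the mass $\sum w_h^{-1}$ is $3/2$. So $w=(1,2)$ and $\lambda=(1,-1)$, which gives

$$L(V_x,0)=\tfrac{32}{21}\pi^5\|f\|^6.$$

We also have $\Gamma_{V_x}(0)=(2\pi^5)^{-1}$ and $\Omega_f^\dagger=-8\mathbf i\|f\|^2$. At $p=2$ we have $\xi_0(2)=-\frac14$ and $\xi_i(2)=-\frac12$, so

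$$\mathcal E_p(V_x^+)=\frac{3}{5/4}\Big(\frac{2}{3/2}\Big)^3\cdot\frac54\Big(\frac32\Big)^2=16.$$

The right side of (1.1) is thus $\frac{16}{21}\cdot\frac{\mathbf i^3}{(-8\mathbf i)^3}\cdot16=-\frac1{42}$. No element of $\mathbf I_4$ takes this value. ∎

**Remark 6.1.** The discrepancy appears to arise in [HY, §4.5]. The archimedean integral there is evaluated with the measure $\frac12\prod d^\times a_j$, where $a_j=\sqrt{y_j}$, whereas the Haar measure fixed in that paper gives $\prod d^\times y_j=8\prod d^\times a_j$. The ratio $16$ is harmless for odd $p$. For $p=2$, the sign symmetry of §5.2 recovers a factor $4$ of it.

**Remark 6.2.** The example also checks our constants without using [GK]. At this point $x$, the sums $\mathcal A(\underline n)(x)$ for $\underline n=(2,2,2)$, $(2,2,4)$, $(2,4,4)$, $(4,4,4)$ are $12$, $8$, $20$, $48$. In each variable, $U_2^{\otimes3}G_x$ is a combination of $f$ and the Eisenstein series of level $14$ with $U_2$-eigenvalue $2$. The coefficient of $f\otimes f\otimes f$ in the ordinary part of $G_x$ is therefore

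$$-\tfrac1{27}(8\cdot12-12\cdot8+6\cdot20-48)=-\tfrac83 .$$

This agrees with $16\,\mathfrak f(x)\mathcal L(x)=16\cdot7\cdot(-\frac1{42})$.
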